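\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Sparse regularity without convexity]{The Regularity Lemma for matrices and sparse graphs, without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott extended Szemer\'edi's Regularity Lemma to all sparse graphs and all real matrices, by following a truncated quadratic energy along a chain of refinements. We give a simpler proof, in which the quantity followed is just a sum of matrix entries minus constants. The proof needs no convexity, and produces rectangular and symmetric partitions by the same argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Given a graph $G$ and $p>0$, call a pair $(X,Y)$ of disjoint vertex sets {\em $(\epsilon,p)$-regular} if
$$|d(X',Y')-d(X,Y)|<\epsilon p$$
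whenever $X'\subset X$ and $Y'\subset Y$ satisfy $|X'|\ge\epsilon|X|$ and $|Y'|\ge\epsilon|Y|$ (our notation is collected in Section \ref{notation}). A partition $V_0\cup\cdots\cup V_k$ with {\em exceptional set} $V_0$ is {\em balanced} if $V_1,\ldots,V_k$ have a common size. A balanced partition of $V(G)$ is {\em $(\epsilon,p)$-regular} if $|V_0|<\epsilon|G|$ and at most $\epsilon k^2$ of the pairs $(V_i,V_j)$ with $i>j\ge1$ fail to be $(\epsilon,p)$-regular.

Szemer\'edi's Regularity Lemma \cite{Sz} provides such a partition, with a bounded number of classes, for $p=1$. In a sparse graph the natural scale is instead $p=d(G)$, and for this choice we speak of an {\em $(\epsilon)$-regular} partition. (In a graph with no edges, all pairs count as regular.) Kohayakawa and R\"odl \cite{K,KR} found $(\epsilon)$-regular partitions under the hypothesis that no two large sets have density much greater than $d(G)$. Scott \cite{Sc} showed that this hypothesis can be dropped.

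The standard proofs in the dense case refine a partition so as to increase its mean square density. Schrijver \cite{Sch} gave a very short version using Pythagoras' theorem, and Carenini and Franchi \cite{CF} recently gave an abstract one. These arguments do not apply to sparse graphs, where the rescaled mean square density is unbounded. Scott therefore replaced the square by a convex function that is quadratic near zero and linear far from it; a change of convex function appears earlier in work of \L uczak \cite{L}. Scott's method was also used by Conlon, Fox, Sudakov and Zhao \cite{CFSZ} for a sparse weak regularity lemma. Our purpose is to prove Scott's results with no such function at all.

\subsection{Results}

Let $A=(a_{vw})$ be a real matrix with row set $V$ and column set $W$. For nonempty $X\subset V$ and $Y\subset W$, let $d_A(X,Y)$ be the mean of the entries in $X\times Y$. We call $X\times Y$ {\em $\epsilon$-regular} if
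$$|d_A(X',Y')-d_A(X,Y)|\le\epsilon$$
whenever $X'\subset X$ and $Y'\subset Y$ satisfy $|X'|\ge\epsilon|X|$ and $|Y'|\ge\epsilon|Y|$.

A {\em block partition} $(\mathcal P,\mathcal Q)$ consists of partitions $\mathcal P$ of $V$ and $\mathcal Q$ of $W$, with exceptional sets $V_0$ and $W_0$. By a {\em block} we always mean a product $V_i\times W_j$ of two nonexceptional classes. The block partition is {\em balanced} if $\mathcal P$ and $\mathcal Q$ are, and {\em symmetric} if $V=W$, $\mathcal P=\mathcal Q$ and $V_0=W_0$. It is {\em $\epsilon$-regular} if it is balanced,
\begin{equation}\label{small}
|V_0|<\epsilon|V|,\qquad |W_0|<\epsilon|W|,
\end{equation}
and at most $\epsilon|\mathcal P||\mathcal Q|$ blocks fail to be $\epsilon$-regular. Finally, it is {\em $(\epsilon)$-regular} for $A$ if it is $\epsilon$-regular for
$$A^*=\frac{|V||W|}{\|A\|}A,\qquad\text{where }\|A\|=\sum_{v,w}|a_{vw}|.$$
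If $A=0$ we put $A^*=0$.

We prove the following three theorems of Scott \cite{Sc}.

\begin{theorem}[Matrices]\label{matrices}
Given $\epsilon>0$ and an integer $L\ge1$, there is an integer $M$ with the following property. Any real matrix with at least $M$ rows and at least $M$ columns admits an $(\epsilon)$-regular block partition $(\mathcal P,\mathcal Q)$ with $L\le|\mathcal P|,|\mathcal Q|\le M$.
\end{theorem}

\begin{theorem}[Square matrices]\label{square}
In Theorem \ref{matrices}, if the rows and columns are indexed by the same set, then the block partition can be taken to be symmetric.
\end{theorem}

\begin{theorem}[Sparse graphs]\label{graphs}
Given $\epsilon>0$ and an integer $L\ge1$, there is an integer $M$ such that any graph on at least $M$ vertices admits an $(\epsilon)$-regular partition $\mathcal P$ with $L\le|\mathcal P|\le M$.
\end{theorem}

The idea is to keep, for each threshold $t$ in a finite grid, a set $S_t$ of positions where we guess that the density exceeds $t$. An irregular block contains two large rectangles whose densities lie on opposite sides of some threshold. A guess that is constant on the block is wrong about one of the two, and correcting it increases the sum of $a_{vw}-t$ over $S_t$. This sum is linear in the entries, so it is bounded in terms of $\|A\|$, however concentrated the entries may be.

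The sets $S_t$ are modelled on the classical proof of the Radon--Nikodym theorem from Hahn decompositions of the measures $\nu-t\mu$ (see \cite{R}). Building an approximation out of rectangles, and only then passing to the partition they generate, goes back to Frieze and Kannan \cite{FK}; see also Lov\'asz and Szegedy \cite{LS} and Trevisan, Tulsiani and Vadhan \cite{TTV}. The increment strategy is Szemer\'edi's, and we follow Scott in ignoring the few blocks of very high density. The step that appears to be new is the use of the sets $S_t$, with a linear score, in place of an energy.

\subsection{Notation}\label{notation}

In a graph $G$ on $|G|=n$ vertices, $d(G)=e(G)/\binom n2$, and $d(X,Y)$ is the number of edges between the disjoint sets $X$ and $Y$ divided by $|X||Y|$. We write $|\mathcal P|$ for the number of nonexceptional classes of $\mathcal P$. An exceptional set may be empty.

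A {\em rectangle} is a set $R=X\times Y$ with $X\subset V$ and $Y\subset W$. If $R$ is nonempty, we abbreviate $d_A(X,Y)$ to $d(R)$. A block partition {\em respects} a set $S\subset V\times W$ if each block is either contained in $S$ or disjoint from $S$.

\section{Marking}\label{marking}

An $(\epsilon')$-regular partition is $(\epsilon)$-regular for every $\epsilon\ge\epsilon'$, so we may assume that $1/\epsilon$ is an integer and $\epsilon\le1/2$. Put $N=|V||W|$. Replacing $A$ by $A^*$, we may also assume that $\|A\|\le N$, and look for an $\epsilon$-regular block partition of $A$.

Let $T$ be the set of integer multiples of $\epsilon/3$ in the interval $[-9/\epsilon,9/\epsilon]$. A {\em marking} is a family $\mathcal S=(S_t)_{t\in T}$ of subsets of $V\times W$, with no relation assumed between them. Its {\em score} is
$$\sigma(\mathcal S)=\sum_{t\in T}\ \sum_{(v,w)\in S_t}(a_{vw}-t).$$
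Each inner sum is at most $\|A\|+|t|N$, so
\begin{equation}\label{bound}
\sigma(\mathcal S)\le CN,\qquad\text{where }C=\sum_{t\in T}(1+|t|)
\end{equation}
depends only on $\epsilon$.

A {\em move} replaces one set $S_t$ by $S_t\cup R$ or by $S_t\setminus R$, where $R$ is a rectangle. If a marking is obtained from the empty marking by a sequence of moves, then a block partition that respects all the rectangles used also respects every $S_t$.

\section{Proofs}

The argument alternates between two steps.
\begin{itemize}
\item From the rectangles used so far, construct a balanced block partition that respects them.
\item If this partition is not $\epsilon$-regular, use its irregular blocks to find moves that raise the score.
\end{itemize}
The score depends on the marking alone, so the first step does not affect it. Thus we need neither an inequality for refinements nor a way of scoring exceptional sets. The partition is built afresh in each round, so exceptional elements do not accumulate.

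\subsection{Partitions from rectangles}

The first step is the usual cutting into equal pieces, as in \cite[Lemma 1]{Sch}.

\begin{lemma}\label{cut}
Let $k\ge1$ and $|V|,|W|\ge4^k/\epsilon$. Any $k$ rectangles are respected by some balanced block partition $(\mathcal P,\mathcal Q)$ that satisfies \eqref{small} and
$$k\le|\mathcal P|,|\mathcal Q|\le4^k/\epsilon.$$
If $V=W$, it can be taken to be symmetric.
\end{lemma}

\begin{proof}
Let the rectangles be $X_i\times Y_i$, and put $r=4^k$. Split $V$ into at most $r$ atoms according to membership of the $2k$ sets $X_1,Y_1,\ldots,X_k,Y_k$. Cut each atom into as many classes of size $s=\lceil\epsilon|V|/r\rceil$ as possible, and put the remaining elements in $V_0$. Then $|V_0|\le r(s-1)<\epsilon|V|$. Since $\epsilon|V|/r\ge1$, we have $\epsilon|V|/r\le s\le2\epsilon|V|/r\le|V|/r$. The classes cover between $|V|/2$ and $|V|$ elements, so their number is between $r/2\ge k$ and $r/\epsilon$.

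Do the same for $W$, making identical choices if $V=W$. Each block lies in a product of two atoms, and hence is contained in or disjoint from each $X_i\times Y_i$.
\end{proof}

\subsection{Finding good moves}

The second step contains the main idea.

\begin{lemma}\label{improve}
Let $\mathcal S$ be a marking, and let $(\mathcal P,\mathcal Q)$ be a balanced block partition that satisfies \eqref{small} and respects every $S_t$. If $(\mathcal P,\mathcal Q)$ is not $\epsilon$-regular, then the score of $\mathcal S$ can be increased by at least $\epsilon^4N/24$ using at most $|\mathcal P||\mathcal Q|$ moves.
\end{lemma}

\begin{proof}
The blocks have equal size and cover at least $(1-\epsilon)^2N\ge N/4$ positions, so the irregular ones cover at least $\epsilon N/4$. Since $\|A\|\le N$, the blocks $B$ with $|d(B)|>8/\epsilon$ cover at most $\epsilon N/8$ positions. Hence the irregular blocks with $|d(B)|\le8/\epsilon$ cover at least $\epsilon N/8$ positions. We make one move inside each of them.

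Such a block $B$ contains a rectangle $R$ with $|R|\ge\epsilon^2|B|$ and $|d(R)-d(B)|>\epsilon$. Choose a multiple $t$ of $\epsilon/3$ that lies between $d(B)$ and $d(R)$ and satisfies $\epsilon/3\le|t-d(B)|\le2\epsilon/3$. Then $t\in T$, and we can label $B$ and $R$, in some order, as $R^+$ and $R^-$ so that
$$d(R^+)\ge t+\epsilon/3,\qquad d(R^-)\le t-\epsilon/3.$$
If $B$ is disjoint from $S_t$, add $R^+$ to $S_t$; the score rises by $|R^+|(d(R^+)-t)$. Otherwise $B\subset S_t$, and we remove $R^-$ from $S_t$; the score rises by $|R^-|(t-d(R^-))$. Either way, the gain is at least $\epsilon^3|B|/3$.

The moves take place in disjoint blocks, so their gains add up, to a total of at least $(\epsilon^3/3)(\epsilon N/8)=\epsilon^4N/24$.
\end{proof}

\subsection{Final proofs}

It remains to iterate.

\begin{proof}[Proof of Theorems \ref{matrices} and \ref{square}]
Define
$$K=\lfloor24C/\epsilon^4\rfloor,\quad k_0=L,\quad k_{i+1}=k_i+(4^{k_i}/\epsilon)^2,\quad M=4^{k_K}/\epsilon,$$
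and let $|V|,|W|\ge M$. Start with the empty marking, whose score is $0$. For $i=0,\ldots,K$, we enter round $i$ having made at most $k_i$ moves. Apply Lemma \ref{cut} with $k=k_i$ to the rectangles used so far, padding the list with empty rectangles. The resulting block partition respects every $S_t$, has $L\le|\mathcal P|,|\mathcal Q|\le M$, and is symmetric if $V=W$. If it is $\epsilon$-regular, we are done. If not, Lemma \ref{improve} raises the score by at least $\epsilon^4N/24$, and brings the number of moves to at most $k_{i+1}$. This cannot happen in all $K+1$ rounds, since the score would then exceed $CN$, contrary to \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Apply Theorem \ref{square} to the adjacency matrix $A$ of a graph $G$ with $n\ge M$ vertices. If $G$ has no edges, the resulting partition is trivially $(\epsilon)$-regular. Otherwise $d=d(G)>0$ and $A^*=\frac{n}{(n-1)d}A$. If $i\ne j$ and $V_i\times V_j$ is $\epsilon$-regular for $A^*$, then all $X'\subset V_i$ and $Y'\subset V_j$ with $|X'|\ge\epsilon|V_i|$ and $|Y'|\ge\epsilon|V_j|$ satisfy
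$$|d(X',Y')-d(V_i,V_j)|\le\epsilon d\,\frac{n-1}{n}<\epsilon d.$$
So at most $\epsilon|\mathcal P|^2$ pairs fail to be $(\epsilon,d)$-regular.
\end{proof}

\section{Final remarks}

The proof above takes $O(\epsilon^{-7})$ rounds, as does Scott's. A better starting point reduces this to $O(\epsilon^{-6})$. Take $k_0=\max\{L,|T|\}$, and begin with $S_t=V\times W$ for $t<0$ and $S_t=\emptyset$ for $t\ge0$. The subsequent change in the contribution of $t$ to the score is
$$\sum_{(v,w)\in S_t}(a_{vw}-t)\quad\text{if }t\ge0,\qquad\quad\sum_{(v,w)\notin S_t}(t-a_{vw})\quad\text{if }t<0,$$
and both are at most $\|A\|\le N$. Hence $C$ can be replaced by $|T|=O(\epsilon^{-2})$ in the definition of $K$. The bound on $M$ is still of tower type, which is unavoidable even for dense graphs by a theorem of Gowers \cite{G}.

The score also explains the shape of Scott's energy. Among markings in which each $S_t$ is a union of blocks of a given partition, the largest score is $\sum_B|B|\psi(d(B))$, where
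$$\psi(x)=\sum_{t\in T}\max\{x-t,0\}.$$
This function is convex, roughly quadratic on $[-9/\epsilon,9/\epsilon]$, and linear on either side of that interval. So an energy of Scott's type arises as the optimal score. Because we only ever improve a marking, we never have to compute or estimate this optimum.

Scott's version for several matrices follows in the same way, with entries of either sign.

\begin{theorem}
Given $\epsilon>0$ and integers $L,h\ge1$, there is an integer $M$ with the following property. If $|V|,|W|\ge M$, then for any $h$ real matrices indexed by $V\times W$ there is one block partition $(\mathcal P,\mathcal Q)$, with $L\le|\mathcal P|,|\mathcal Q|\le M$, that is $(\epsilon)$-regular for all of them. If $V=W$, it can be taken to be symmetric.
\end{theorem}

\begin{proof}
Normalize each matrix and give it its own marking. In each round, apply Lemma \ref{cut} to the rectangles used in all the markings. If the partition is not $\epsilon$-regular for some matrix, apply Lemma \ref{improve} to that matrix. The sum of the scores is at most $hCN$, so the proof of Theorems \ref{matrices} and \ref{square} applies with $hC$ in place of $C$.
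\end{proof}

\end{document}
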